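\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\K}{\mathfrak K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}

\begin{document}
\title{The Shortest Anti-power Prefixes of the Thue-Morse Word}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-anti-power is a concatenation of $k$ pairwise distinct words of equal length. Let $\gamma(k)$ be the least odd $m$ for which the first $km$ letters of the Thue-Morse word form a $k$-anti-power, and let $\Gamma(k)$ be the greatest odd $m$ for which they do not. Defant conjectured that $\liminf\gamma(k)/k=9/10$, and Narayanan proved the lower bound $3/4$. We prove the conjecture by finding an exact formula for $\gamma(k)$, valid for every large $k$ except for $O(\sqrt k)$ values following each power of $2$. We also show that $(\Gamma(k)-\gamma(k))/k$ has lower limit $1/2$ and upper limit $2$, estimate the number of odd $m$ that fail to give a $k$-anti-power, and obtain the sharp constants $9/10$ and $3/2$ for anti-powers starting at any fixed position.
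\end{abstract}

\maketitle

\section{Introduction}

The Thue-Morse word ${\bf t}=0110100110010110\cdots$ is the classical example of a binary word that avoids cubes \cite{Thue}. Fici, Restivo, Silva, and Zamboni \cite{Fici} proposed a counterpart to the notion of a power: a \emph{$k$-anti-power} is a word $w_1\cdots w_k$ in which the $w_i$ have equal lengths and no two are the same. Their computations suggested that the shortest $k$-anti-power prefix of $\bf t$ has blocks of length linear in $k$. Defant \cite{Defant} confirmed this, and linear upper bounds have since been found for other morphic words \cite{BD,Garg}. We use Defant's notation, with the addition of the set $\E(k)$.

\begin{definition}
Let $\K(m)$ be the least $k$ such that the first $km$ letters of $\bf t$ do not form a $k$-anti-power. For $k\ge3$, put
\[\gamma(k)=\min\{m\text{ odd}:\K(m)>k\},\qquad \E(k)=\{m\text{ odd}:\K(m)\le k\},\qquad\Gamma(k)=\max\E(k).\]
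\end{definition}

Nothing is lost by considering only odd $m$, since $\K(2m)=\K(m)$. Defant showed that $\Gamma(k)/k$ has lower limit $3/2$ and upper limit $3$. He also proved that the lower and upper limits of $\gamma(k)/k$ are at most $9/10$ and $3/2$, and he conjectured equality in both cases. Narayanan \cite{Narayanan} repaired and strengthened Defant's lower bounds. To our knowledge, his results are the best available: $\limsup\gamma(k)/k=3/2$ and
\[\frac34\le\liminf_{k\to\infty}\frac{\gamma(k)}k\le\frac9{10},\qquad
\frac12\le\liminf_{k\to\infty}\frac{\Gamma(k)-\gamma(k)}k\le\frac34,\qquad
\frac{11}6\le\limsup_{k\to\infty}\frac{\Gamma(k)-\gamma(k)}k\le\frac94.\]

Gaetz \cite{Gaetz} took up a variant suggested in \cite{Defant}.

\begin{definition}
For an integer $j\ge0$, let $\gamma_j(k)$ be the least positive integer $m$, odd or even, such that the $km$ letters following the first $j$ letters of $\bf t$ form a $k$-anti-power.
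\end{definition}

She proved that for each $j$,
\begin{equation}\label{EqGaetz}
\frac1{10}\le\liminf_{k\to\infty}\frac{\gamma_j(k)}k\le\frac9{10}\qquad\text{and}\qquad\frac15\le\limsup_{k\to\infty}\frac{\gamma_j(k)}k\le\frac32.
\end{equation}

Our main result (Theorem \ref{ThmMain}) determines $\gamma(k)$ itself. If $N=2^i$ is sufficiently large, then
\begin{equation}\label{EqMain}
\gamma(k)=\begin{cases}
3N/2-1,&\text{if }N+23\sqrt N\le k<3N/2;\\
3N/2+1,&\text{if }3N/2\le k\le 5N/3+2;\\
2N-3,&\text{if }5N/3+2<k\le2N\text{ and $i$ is even};\\
2N-\sqrt{2N}+1,&\text{if }5N/3+2<k\le2N\text{ and $i$ is odd}.
\end{cases}
\end{equation}
The term $23\sqrt N$ cannot be replaced by $o(\sqrt N)$. From this formula and the estimates behind it we obtain the following:
\begin{itemize}
\item $\displaystyle\liminf_{k\to\infty}\frac{\gamma(k)}k=\frac9{10}$
\item $\displaystyle\liminf_{k\to\infty}\frac{\Gamma(k)-\gamma(k)}k=\frac12$ and $\displaystyle\limsup_{k\to\infty}\frac{\Gamma(k)-\gamma(k)}k=2$
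\item $\displaystyle\liminf_{k\to\infty}\frac{\gamma_j(k)}k=\frac9{10}$ and $\displaystyle\limsup_{k\to\infty}\frac{\gamma_j(k)}k=\frac32$ for every $j\ge0$
\item $\displaystyle\liminf_{k\to\infty}\frac{|\E(k)|}k=\frac34$ and $\displaystyle\limsup_{k\to\infty}\frac{|\E(k)|}k=\frac32$.
\end{itemize}
The first item completes the proof of Defant's conjecture. The next two close the remaining gaps in the theorems of Narayanan and Gaetz, and the last gives an asymptotic answer to a counting problem from \cite{Defant}.

As in \cite{Defant,Narayanan}, we produce equal blocks from short runs of positions at which $\bf t$ agrees with its shift by $m$. The difficult range is $3N/2<m<2N$. There a run need not contain a whole block, so we must control where it lies relative to the block boundaries. The main new tool for this is Lemma \ref{LemSwitch}, which combines a parity identity with Dirichlet's approximation theorem.

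\section{The Thue-Morse Word: Blocks and Notation}

We index $\bf t$ from $0$, so its letter $t(x)$ is the parity of the binary digit sum of $x$. The letters $N$ and $P$ always denote powers of $2$, and $\nu$ is the $2$-adic valuation. Put
\[D_a(x)=t(x)+t(x+a)\qquad(x\ge0,\ x+a\ge0).\]
All equations involving values of $t$ or $D_a$ are read modulo $2$. Binary expansions show that for $0\le w<P$, $z\ge0$, and $x\ge1$,
\[t(Pz+w)=t(z)+t(w),\qquad t(P-1-w)=\log_2P+t(w),\qquad t(x-1)+t(x)=1+\nu(x).\]
In particular, $D_a(x-1)+D_a(x)=\nu(x)+\nu(x+a)$. These identities give the following rules.

\begin{fact}\label{FactD}
Let $a$ and $z$ be nonnegative integers.
\begin{enumerate}[(a)]
\item If $w$ and $w+r$ lie in $[0,P)$, then $D_{Pa+r}(Pz+w)=D_a(z)+D_r(w)$.
\item Let $a$ be odd and $x\ge1$. If $x$ or $x+a$ is congruent to $2$ modulo $4$, then $D_a(x-1)\ne D_a(x)$. Hence $D_a(1)\neq D_a(2)$, and $D_a$ takes both values on any four consecutive integers.
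\item Let $P\ge2$. Then $D_{Pa+1}(x)=1+D_a(\lfloor x/P\rfloor)$ for even $x$, and $D_{Pa-1}(x)=1+D_a(\lfloor x/P\rfloor)$ for odd $x$.
\item If $0\le e\le x<P+e$, then $D_{P-e}(x)=1+t(x)+t(x-e)$. In particular, $D_{P-1}(x)=\nu(x)$ for $1\le x\le P$.
\end{enumerate}
\end{fact}

We will often use the values $D_1(0)=1$, $D_3(0)=D_3(1)=0$, and $D_3(2)=1$.

In order to treat $\gamma$ and $\gamma_j$ together, we allow blocks to have a real offset. Fix an integer $j\ge0$, and let $\tau$ be any real number in $[0,j]$. Unless we say otherwise, the constants implicit in $O(\cdot)$, $\gg$, and ``sufficiently large'' depend only on $j$. A reader interested only in $\gamma$, $\Gamma$, and $\E$ may take $j=\tau=0$.

\begin{definition}
Fix $m\ge1$. For an integer $c\ge0$, the \emph{block} $B_c$ is the word formed by the letters $t(p)$ for which $[p,p+1)$ meets $[cm+\tau,(c+1)m+\tau)$. The \emph{$P$-window} of $B_c$ is the set of integers $x$ for which $[xP,(x+1)P)$ meets this same interval. Let $\K_\tau(m)$ be the least $k$ such that two of $B_0,\ldots,B_{k-1}$ are equal.
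\end{definition}

Thus $\K_0=\K$, and $\K_\tau(m)\le2^{m+1}+1$. Since $t(p)+t(p+Pm)=D_m(\lfloor p/P\rfloor)$, we have the next criterion, which appears for $\tau=0$ in \cite[Section 2]{Narayanan}.

\begin{fact}\label{FactWindow}
We have $B_c=B_{c+P}$ if and only if $D_m$ vanishes on the $P$-window of $B_c$. In that case, $\K_\tau(m)\le P+c+1$.
\end{fact}

Defant \cite[Proposition 6]{Defant} proved that if $uvu$ is a factor of $\bf t$ and $|u|=m\ge2$, then $2^{\lceil\log_2(m/3)\rceil}$ divides $|uv|$. We need the following consequence.

\begin{fact}\label{FactDiv}
If $\tau=0$, $m>3P/2$ is odd, and $B_c=B_{c'}$, then $P$ divides $c-c'$.
\end{fact}

\section{Asymptotics for $|\E(k)|$}

Here we develop a general way of finding equal blocks and apply it to typical values of $m$. We begin by locating runs of three zeros of $D_m$, which also play a central role in \cite{Narayanan}.

\begin{definition}
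Write an odd integer $m\ge5$ as $m=4n+\epsilon$ with $\epsilon=\pm1$. Put $y_0=1$ if $n$ is even and $y_0=4$ if $n$ is odd. The odd multiples of $y_0$, positive or negative, are called \emph{admissible}. Let $Y$ be the set of positive admissible $y$ with $D_n(y)=1$. Put $x(y)=4y-2$ if $\epsilon=1$ and $x(y)=4y-1$ if $\epsilon=-1$.
\end{definition}

\begin{lemma}\label{LemTriple}
Let $y\in Y$ and $P>j$. Suppose that $[x(y)P,(x(y)+3)P)$ contains $[cm+\tau,(c+1)m+\tau)$ for some integer $c$. Then
\[\K_\tau(m)\le P+(4y+2)P/m.\]
Such a $c$ always exists if $m\le3P/2$.
\end{lemma}

\begin{proof}
Both $\nu(y)$ and $\nu(y+n)$ are even, and $t(y)\ne t(y+n)$. So the words $t(y-1)t(y)$ and $t(y+n-1)t(y+n)$ are $01$ and $10$ in some order. The factors of length $8$ at positions $4y-4$ and $4(y+n)-4$ are therefore $01101001$ and $10010110$ in some order. The third through fifth letters of either word agree with the fourth through sixth letters of the other. Hence $D_m$ vanishes at $x(y)$, $x(y)+1$, and $x(y)+2$.

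We have $c\ge0$ and $(c+1)m\le(4y+2)P$, so Fact \ref{FactWindow} gives the bound. The last assertion holds because the given interval then has length at least $2m$.
\end{proof}

For larger $m$, the existence of $c$ is a condition on a rotation of the circle.

\begin{definition}
Suppose $3N/2<m<3N$. Put
\[b=\frac{4N}m-2\qquad\text{and}\qquad I=\left[-\frac12-\frac b4,\ \frac b2\right].\]
The \emph{phase} of an integer $y$ is $\epsilon(yb-\tau/m)$. We say that $y$ \emph{fits} if its phase lies in $I+\Z$.
\end{definition}

The interval $I$ has positive length because $b>-2/3$. If $m<2N$, then $b>0$ and $I$ contains $[-1/2,0]$.

\begin{lemma}\label{LemFit}
Let $3N/2<m<3N$ and $N>j$. If $y\in Y$ fits, then $\K_\tau(m)\le N+(4y+2)N/m$.
\end{lemma}

\begin{proof}
Lemma \ref{LemTriple} applies with $P=N$ if there is an integer in
\[\left[\frac{x(y)N-\tau}m,\ \frac{(x(y)+3)N-\tau}m-1\right].\]
Put $\xi=yb-\tau/m$. As $N/m=1/2+b/4$, this interval is $2y-1+\xi-I$ if $\epsilon=1$ and $2y+\xi+I$ if $\epsilon=-1$. It contains an integer exactly when $\epsilon\xi\in I+\Z$.
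\end{proof}

Admissible integers that fit are usually easy to find, but they need not belong to $Y$. The next lemma moves them into $Y$ while hardly changing their phases.

\begin{lemma}\label{LemSwitch}
Let $0<\delta<1$, $N>2j/\delta$, and $3N/2<m<3N$. Suppose $w'<0<w$ are admissible integers such that
\begin{equation}\label{EqMargin}
\epsilon wb+[-\delta,\delta]\subseteq I+\Z\qquad\text{and}\qquad\epsilon w'b+[-\delta,\delta]\subseteq I+\Z.
\end{equation}
Let $H>\max\{4,w,-w'\}$ be a power of $2$ with no multiple in $(n+w',n+w]$. Then $\K_\tau(m)\le N+24H/\delta$.
\end{lemma}

\begin{proof}
By hypothesis, $n+w=Ha+s$ and $n+w'=Ha+s'$ for some $a\ge0$ and $s,s'\in[0,H)$. For each $q\ge1$,
\begin{align*}
D_n(qH+w)&=t(q)+t(w)+t(q+a)+t(s),\\
D_n(qH+w')&=t(q-1)+t(H+w')+t(q+a)+t(s').
\end{align*}
The sum of these two values is $\nu(q)$ plus a quantity independent of $q$, so it changes when $q$ is doubled. Consequently, $D_n$ takes the value $1$ at an odd number of the four points
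\[qH+w,\qquad qH+w',\qquad2qH+w,\qquad2qH+w'.\]
All four are positive, and they are admissible since $8$ divides $H$. So one of them, say $y$, lies in $Y$.

By Dirichlet's theorem, we can choose $q\le4/\delta$ so that $qHb$ is within $\delta/4$ of an integer. Since $\tau/m\le\delta/2$, all four points then fit. Finally, $y<9H/\delta$ and $N/m<2/3$, so Lemma \ref{LemFit} applies with $4y+2\le 4(2qH+H-1)+2<36H/\delta$ and gives the bound.
\end{proof}

\begin{theorem}\label{ThmCount}
For each $\eta>0$ there is a $K$ such that
\[(3/2-\eta)N\le|\E(k)|\le3N/2\]
whenever $N$ is sufficiently large in terms of $\eta$ and $N+K\le k\le2N$. Consequently,
\[\liminf_{k\to\infty}\frac{|\E(k)|}k=\frac34\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{|\E(k)|}k=\frac32.\]
\end{theorem}

\begin{proof}
Take $j=0$. Fact \ref{FactDiv} gives $\K(m)>2N$ for odd $m>3N$. Therefore
\begin{equation}\label{EqGamma}
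\Gamma(k)<3N\quad\text{and}\quad|\E(k)|\le3N/2\qquad\text{for }3\le k\le2N.
\end{equation}

Regard $b$ and $I$ as continuous functions of $\alpha=m/N\in(3/2,3)$. If $\alpha$ is irrational, then so is $b$. For each of the four possible pairs $(\epsilon,y_0)$, there are then odd multiples $w'<0<w$ of $y_0$ for which $\epsilon wb$ and $\epsilon w'b$ lie in the interior of $I+\Z$. These integers satisfy \eqref{EqMargin}, for some $\delta>0$, throughout an open interval around $\alpha$. Finitely many such intervals cover $(3/2,3)$ apart from a set of measure less than $\eta$. Hence there are $W$ and $\delta$, depending only on $\eta$, such that \eqref{EqMargin} can be satisfied with $w,-w'\le W$ for all but $\eta N+O_\eta(1)$ odd $m\in(3N/2,3N)$.

Fix a power of two $H>\max\{4,W,W/\eta\}$. Only $O(\eta N)+O_\eta(1)$ of these $m$ have $n$ within $W$ of a multiple of $H$. All the others satisfy $\K(m)\le N+K$ with $K=24H/\delta$, by Lemma \ref{LemSwitch}. Applying this also to $N/2,N/4,\ldots$, we see that at most $O(\eta N)+O_\eta(\log N)$ odd $m<3N$ lie outside $\E(k)$ when $k\ge N+K$. Rescaling $\eta$ proves the first assertion.

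For $N<k\le2N$, we now have $(3/4-o(1))N\le|\E(N)|\le|\E(k)|\le3N/2$. Moreover, $|\E(k)|=(3/2-o(1))N$ if $k\ge N+\sqrt N$. The two limits follow.
\end{proof}

\section{A Formula for $\gamma(k)$}

To compute $\gamma(k)$, we need bounds for $\K_\tau(m)$ that hold for every odd $m$ outside an explicit list. We prove these first and then examine the integers on the list. Throughout this section, $N$ is sufficiently large.

Let $m=4n+\epsilon$ with $n\ge4$. Put $r=0$ if $n$ is even. Otherwise, let $r$ be the element of $\{\pm1,\pm3\}$ congruent to $n$ modulo $8$. Write
\[n=Sa+r,\qquad\text{so that}\qquad m=4Sa+4r+\epsilon,\]
with $a$ odd and $S$ a power of $2$. Note that $2y_0$ divides $S$. The possible values $\pm1,\pm3,\pm5,\pm11,\pm13$ of $4r+\epsilon$ are those in the case analysis of \cite[Section 3]{Narayanan}, and the next lemma recasts an observation made there.

\begin{definition}
Put $\sigma=0$ if $r=\pm1$ and $\sigma=1$ otherwise. For an integer $z\ge0$, \emph{stretch $z$} is the open interval $(Sz,S(z+1))$. It is \emph{good} if $D_a(z)=\sigma$.
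\end{definition}

\begin{lemma}\label{LemStretch}
If stretch $z$ is good, then all its admissible integers, including $Sz+y_0$, lie in $Y$. One of stretches $1$ and $2$ is good, and so is at least one of any four consecutive stretches.
\end{lemma}

\begin{proof}
Let $Sz+w$ be admissible, with $0<w<S$. If $r=0$, then $D_r(w)=0$. If $r\ne0$, then $w\equiv4\pmod8$, so $0<w+r<S$ and $D_r(w)=t(4)+t(4+r)$. In every case $D_r(w)=1+\sigma$. Now apply parts (a) and (b) of Fact \ref{FactD}.
\end{proof}

A few values of $m$ are best handled directly. For $\tau=0$, the values $N+3$ and $N+5$, and $N-3$ when $N$ is a square, are treated in \cite{Narayanan}.

\begin{lemma}\label{LemSporadic}
If $m$ is one of $N\pm3$, $N\pm5$, $3N/2\pm11$, $3N/2\pm13$, then $\K_\tau(m)\le N+O(1)$.
\end{lemma}

\begin{proof}
The word $\bf t$ has the factor $01$ at position $3$, the factor $10$ at positions $8$, $19$, and $32$, and the factor $101$ at positions $11$ and $14$. It follows that $D_m$ vanishes on each of the windows below, so Fact \ref{FactWindow} applies.
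\[\begin{array}{c|c|c|l|l}
m&P&c&\text{$P$-window of $B_c$}&\text{its translate by $m$}\\\hline
N+3&N/2&N/2+4&N+\{11,12,13\}&2N+\{14,15,16\}\\
N-3&N/2&N/2+16j+9&N+32j+\{14,15,16\}&2N+32j+\{11,12,13\}\\
N+5&N&3&\{3,4\}&N+\{8,9\}\\
N-5&N&16j+9&16j+\{8,9\}&N+16j+\{3,4\}
\end{array}\]

Now let $m=3N/2+d$. For $d=11,-11,13,-13$, put $x_0=8,19,19,32$, respectively. If $x\equiv x_0\pmod{64}$ is positive and bounded, then $D_m$ agrees with $D_d$ on $\{x,x+1\}$ and vanishes there. Let $u\ge j$ be bounded. If $d>0$, the $N$-window of $B_{2u}$ is $\{3u,3u+1\}$. If $d<0$, the $N$-window of $B_{2u+1}$ is $\{3u+1,3u+2\}$. In either case, some $u\in[j,j+64)$ makes the first element of the window congruent to $x_0$ modulo $64$.
\end{proof}

Narayanan proved that $\K(m)\le(1+o(1))N$ for odd $m$ with $N<m<3N/2-13$. The next proposition refines his argument, from which we take the idea of inverting $a$ modulo a power of $2$.

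\begin{proposition}\label{PropLow}
If $m$ is odd and $N<m<3N/2-1$, then $\K_\tau(m)\le N+23\sqrt N$.
\end{proposition}

\begin{proof}
By Lemma \ref{LemTriple}, $\K_\tau(m)\le N+4y+2$ for every $y\in Y$. Lemma \ref{LemStretch} supplies $y\le2S+4$. Since $8\sqrt8<23$, this suffices if $S^2\le8N$. We may therefore assume that $A=4S\ge16\sqrt N$. Write $m=Aa+d$, where $d=4r+\epsilon$.

If $a=1$, then $A=N$ and $d\in\{1,3,5,11,13\}$. Stretch $0$ is good for $d\in\{1,11,13\}$, so $y_0\in Y$; the other two values are covered by Lemma \ref{LemSporadic}. If $a=3$, then $A=N/2$ and $d\in\{-3,-5,-11,-13\}$. Stretch $0$ is good for $d\in\{-3,-5\}$, and Lemma \ref{LemSporadic} again covers the rest.

Assume $a\ge5$, and put $P=N/2$. Then $A<P$, so $3P-Aa$ is an odd multiple of $A$. It is positive because $m<3P$. Thus
\[E:=A-|d|\le3P-m<P.\]
Choose a good stretch $z\in\{1,2\}$, and let $L=x(y_0)P$. We claim that some integer $c$ satisfies
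\begin{equation}\label{EqTarget}
zAP\le cm+\tau<(z+1)AP\qquad\text{and}\qquad cm+\tau\in[L,L+E]+32P\Z.
\end{equation}

Put $Q=32P/A$. This is a power of $2$ with $1<Q\le A/16$. The first condition in \eqref{EqTarget} holds for at least $\lfloor A/3\rfloor\ge3Q$ consecutive integers $c$. Take $3Q$ consecutive such integers, and let $M$ consist of the middle $Q$ of them. For $u\in\Z$, let $c_u\in M$ satisfy $ac_u\equiv u\pmod Q$, and put $p_u=uA+c_ud+\tau$. Then $c_um+\tau-p_u\in32P\Z$.

Choose $u$ with $p_{u-1}<L\le p_u$. Because $c_u\not\equiv c_{u-1}\pmod Q$, there is an integer $c'\equiv c_u\pmod Q$ with $|c'-c_{u-1}|<Q$ and $(c'-c_{u-1})d<0$. It satisfies the first condition in \eqref{EqTarget}. Moreover, $c'm+\tau$ is congruent modulo $32P$ to
\[p'=uA+c'd+\tau\le p_{u-1}+A-|d|<L+E.\]
If $p'\ge L$, we take $c=c'$. Otherwise, $|c'-c_u|\le Q$ gives $L\le p_u\le p'+13Q<L+E$, and we take $c=c_u$. This proves the claim.

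By \eqref{EqTarget}, the integer $\lfloor(cm+\tau)/P\rfloor$ lies in $[zA,(z+1)A)$ and equals $x(y)$ for some $y\equiv y_0\pmod8$. This $y$ is admissible and lies in stretch $z$, so $y\in Y$. Also, $(c+1)m+\tau\le x(y)P+E+m\le(x(y)+3)P$. Lemma \ref{LemTriple} now gives $\K_\tau(m)\le P+3AP/m\le N$.
\end{proof}

We come to the range on which Defant's conjecture depends.

\begin{proposition}\label{PropHigh}
If $m$ is odd, $3N/2<m<2N$, and $\K_\tau(m)>3N/2$, then
\[m\in\{3N/2+1,\ 2N-\sqrt{2N}+1,\ 2N-5,\ 2N-3\}.\]
\end{proposition}

\begin{proof}
Put $d=2N-m$, so that $b=2d/m$. We first show that \eqref{EqMargin} can be satisfied with $\delta=1/256$ and with
\[W:=\max\{w,-w'\}=O(1/b)=O(N/d).\]
For each of $\psi=\pm\epsilon y_0b$, we need an odd positive integer $u=O(1/b)$ with $u\psi+[-\delta,\delta]\subseteq I+\Z$.

If $b\le1/32$, the sequence $\psi,3\psi,5\psi,\ldots$ moves in steps of size $2y_0b\le1/4$, so it enters $[-3/8,-1/8]+\Z$ within $O(1/b)$ steps. If $b>1/32$, then $I\supseteq[-1/2-2\delta,2\delta]$, so $u=1$ works unless $\psi\in(\delta,1/2-\delta)+\Z$. In that event, the sequence moves around $\mathbb R/\Z$ in equal steps of size between $2\delta$ and $1/2$, and it enters $[-1/2,0]+\Z$ within $O(1)$ steps. This proves the bound on $W$.

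Fix a constant $C$ so large that $d>C\sqrt N$ implies $4W+1<d/2$.

\medskip
\noindent{\bf Case 1:} $d>C\sqrt N$. Let $n^*$ be an integer of greatest $2$-adic valuation in $(n+w',n+w]$. Since $|m-4n^*|\le4W+1<d/2$, we have
\begin{equation}\label{EqStar}
0<2N-4n^*<3d/2<N.
\end{equation}
Write $n^*=S^*a^*$ with $a^*$ odd and $S^*$ a power of $2$. By \eqref{EqStar}, $a^*\ge3$ and $4S^*$ divides $2N$.

Apply Lemma \ref{LemSwitch} with $H$ the least power of $2$ exceeding $\max\{4,W,S^*\}$. The hypothesis $\K_\tau(m)>3N/2$ forces $H\gg N$. As $W=O(\sqrt N)$, it follows that $S^*\gg N$. Since $4S^*$ divides $2N-4n^*$, \eqref{EqStar} gives $d\gg N$, and hence $W=O(1)$. We have shown that
\[n=S^*a^*+r^*,\qquad a^*=O(1),\qquad r^*=O(1),\qquad b=\frac{N/S^*}{a^*}-2+O(1/N).\]
Let $G$ be a bounded power of $2$, and let $y$ be any integer. Modulo $1$, the phases of
\begin{equation}\label{EqProg}
y,\quad y+G,\quad\ldots,\quad y+(a^*-1)G
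\end{equation}
are within $O(1/N)$ of $a^*\ge3$ equally spaced points. As $I$ has length greater than $1/2$, one of the integers \eqref{EqProg} fits.

Suppose $r^*\ne r$. Then $Sa=S^*a^*+(r^*-r)$ shows that $S=O(1)$. By Lemma \ref{LemStretch}, there is a $y\in Y$ with $|r^*|\le y=O(1)$. Choose $G>\max\{4,y+|r^*|\}$. Two applications of Fact \ref{FactD}(a) give $D_n(y+uG)=t(a^*)+D_{r^*}(y)$ for $0\le u<a^*$. So all the integers \eqref{EqProg} lie in $Y$. Lemma \ref{LemFit} yields $\K_\tau(m)\le N+O(1)$, a contradiction.

Hence $(S^*,a^*,r^*)=(S,a,r)$. Let $z\le2$ be the index of the first good stretch. Using \eqref{EqProg} with $y=Sz+y_0$ and $G=8$, we obtain
\begin{equation}\label{EqDyadic}
\K_\tau(m)\le N+(4Sz+O(1))N/m=N+zN/a+O(1).
\end{equation}
This forces $a=3$ and $z=2$. Since stretch $0$ is not good and $D_3(0)=0$, we have $\sigma=1$. Therefore $m-3N/2\in\{1,11,13\}$, and Lemma \ref{LemSporadic} leaves only $m=3N/2+1$.

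\medskip
\noindent{\bf Case 2:} $d\le C\sqrt N$. Because $I\supseteq[-1/2,0]$, there is an interval $J\subseteq[0,1/b+j]$ of length $1/(2b)$ all of whose integers fit. Its left endpoint is $\tau/(2d)$ if $\epsilon=-1$ and $\tau/(2d)+1/(2b)$ if $\epsilon=1$.

Suppose first that $a=1$. Then $S=N/2$ and $d\in\{1,3,5,11,13\}$. For $d\in\{1,11,13\}$, stretch $0$ is good. The least admissible integer in $J$ is $O(1)$ if $d\in\{1,13\}$ and is $m/44+O(1)$ if $d=11$. It lies in stretch $0$, so Lemma \ref{LemFit} gives $\K_\tau(m)\le12N/11+O(1)$, a contradiction. Thus $d\in\{3,5\}$, as desired.

From now on $a\ge3$, which implies $d\ge7$. An element of $Y\cap J$ would give $\K_\tau(m)\le N+2N/d+O(1)<3N/2$. So $J$ cannot contain four consecutive stretches, and therefore $5S>1/(2b)\gg\sqrt N$. Put $e=N/(2S)-a$. Since $a\ge3$, we have $S<N/4$, so $e$ is an odd integer. The identity
\[d=4Se-4r-\epsilon\]
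shows that $e>0$, $e=O(1)$, and $S=O(\sqrt N)$. It follows that the dyadic rational $\phi=4eS^2/N$ belongs to a finite set independent of $N$, and that
\[Sb=\phi+O(N^{-1/2}).\]

Let $U_z$ be the open interval with endpoints $\epsilon\phi z$ and $\epsilon\phi(z+1)$. We claim that
\begin{equation}\label{EqAvoid}
\text{if $z=O(1)$ and stretch $z$ is good, then $U_z$ is disjoint from $(1/2,1)+\Z$.}
\end{equation}
Otherwise the intersection contains an interval of length $\gg1$, because there are only finitely many possibilities for $U_z$. Every point of $U_z$ is within $O(N^{-1/2})$ of the phase of an admissible integer in stretch $z$. So some $y\in Y$ with $y=O(\sqrt N)$ fits, and $\K_\tau(m)\le N+O(\sqrt N)$. This contradiction proves \eqref{EqAvoid}.

Choose a bounded power of two $G>e$ with $G\phi\in\Z$, and let $0\le z<e$. We have $t(G+z)=t(2G+z)$ and $t(G+z-e)\ne t(2G+z-e)$. Fact \ref{FactD}(d), with $P=N/(2S)$, shows that one of stretches $G+z$ and $2G+z$ is good. Modulo $1$, both $U_{G+z}$ and $U_{2G+z}$ coincide with $U_z$. Hence $U_0,\ldots,U_{e-1}$ all avoid $(1/2,1)+\Z$, which means that
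\[\epsilon=1\qquad\text{and}\qquad e\phi\le1/2.\]
By \eqref{EqAvoid} and Lemma \ref{LemStretch}, at most three of the intervals $U_z$ meet $(1/2,1)$. Thus $\phi\ge1/6$, and the inequality is strict because $\phi$ is dyadic. Consequently $e=1$. Now $\phi=4S^2/N$ must be $1/4$ or $1/2$, and $D_a(z)=\nu(z)$ for bounded $z\ge1$.

If $\phi=1/4$, then $U_2$ and $U_3$ lie in $(1/2,1)$, while $D_a(2)\ne D_a(3)$. This contradicts \eqref{EqAvoid}. So $\phi=1/2$, that is, $4S=\sqrt{2N}$. As $U_1=(1/2,1)$, stretch $1$ is not good. Hence $\sigma=1$, $r\in\{0,\pm3\}$, and stretch $2$ is good. Finally,
\[\frac1b=\frac{8S^2}{4S-4r-1}-\frac12=2(S+r)+O(1/S),\]
and the phase of $y$ is $(y+O(1/S))b$. If $r=3$, then $2S+4\in Y$ has phase in $(1/2,1)$. If $r=-3$, then $3S-4\in Y$ has phase in $(3/2,2)$. Either would give $\K_\tau(m)\le N+O(\sqrt N)$. We conclude that $r=0$ and $m=2N-\sqrt{2N}+1$.
\end{proof}

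\begin{corollary}\label{CorUpper}
We have $\K_\tau(m)\le N+3\sqrt N$ for every odd $m<N$. Furthermore, $\K_\tau(m)\le10m/9+O(1)$ for every odd $m$.
\end{corollary}

\begin{proof}
Consider the odd $m\in(N,2N)$ that are excepted in Propositions \ref{PropLow} and \ref{PropHigh}. If $m=3N/2\pm1$, then $(S,a,r)=(N/8,3,0)$ and stretch $2$ is good. Thus $N/4+1$, $N/4+3$, and $N/4+5$ lie in $Y$. When $m=3N/2+1$, one of them fits because $b=2/3+O(1/N)$. Lemmas \ref{LemTriple} and \ref{LemFit} give
\[\K_\tau(3N/2\pm1)\le5N/3+O(1).\]
If $m=2N-\sqrt{2N}+1$, then $4S=\sqrt{2N}$, and Lemma \ref{LemTriple} with $P=2N$ and $y\le2S+4$ gives $\K_\tau(m)\le2N+3\sqrt{2N}$. The same bound holds for $2N-5$ and $2N-3$ by Lemma \ref{LemSporadic}.

So every odd $m\in(N,2N)$ satisfies both $\K_\tau(m)\le2N+3\sqrt{2N}$ and $\K_\tau(m)\le10m/9+O(1)$. This holds in all sufficiently large dyadic ranges, and $\K_\tau(m)=O(1)$ for the finitely many remaining $m$.
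\end{proof}

It remains to study the exceptional values when $\tau=0$. Part (ii) of the next lemma sharpens the lower bound in \cite[Lemma 19]{Defant}. Part (iii) follows Narayanan's treatment of the case in which $2N$ is a square.

\begin{lemma}\label{LemExact}
Let $N=2^i$ be sufficiently large.
\begin{enumerate}[(i)]
\item $\K(3N/2-1)=3N/2$.
\item $\K(3N/2+1)=\lfloor5N/3\rfloor+3$.
\item $\K(2N-3)>2N$.
\item If $i$ is even, then $\K(2N-5)\le N+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Facts \ref{FactWindow} and \ref{FactDiv} throughout.

(i) Put $P=N/2$ and $m=3P-1$. Equal blocks among $B_0,\ldots,B_{3P-1}$ have indices differing by $P$ or $2P$. For $c<P$, the $2P$-window of $B_c$ has at least two elements, all less than $2P$. It contains an odd $x$, and $D_m(x)=1$ by Fact \ref{FactD}(c). So the difference $2P$ does not occur.

Suppose $B_c=B_{c+P}$ with $c<2P$. By Fact \ref{FactD}(b), the $P$-window of $B_c$ has at most three elements. This requires $cm\equiv0$ or $1\pmod P$, so $c\in\{0,P-1,P,2P-1\}$. The corresponding windows are
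\[\{0,1,2\},\qquad3P-\{4,3,2\},\qquad3P+\{-1,0,1\},\qquad6P-\{5,4,3\}.\]
Fact \ref{FactD}(b) rules out the first two. The third is ruled out by $D_m(3P+1)=t(3P+1)+t(6P)=1$. For $u\in\{3,4,5\}$, however,
\[D_m(6P-u)=t(5)+t(P-u)+t(8)+t(P-u-1)=1+t(u-1)+t(u)=0.\]
So the only equality among the first $3P$ blocks is $B_{2P-1}=B_{3P-1}$.

In the remaining parts $m>3N/2$. Equal blocks among the first $2N$ then have indices differing by $N$, and each $N$-window has at least two elements.

(ii) Let $m=3N/2+1$. By Fact \ref{FactD}, $D_m(x)=1$ for even $x<N$, and $D_m(N+w)=\nu(w+1)$ for small $w\ge0$. Thus $D_m$ is $1$ at $N+1$ and vanishes on $N+\{2,3,4\}$. Put $c_0=\lfloor2N/3\rfloor$. For bounded $u$,
\[(c_0+u)m/N=N+\theta+3u/2+O(1/N),\]
where $\theta=-1/3$ if $i$ is even and $\theta=1/6$ if $i$ is odd. If $c<c_0$, the window of $B_c$ begins at or before $N-2$, so it contains an even $x<N$. The windows of $B_{c_0}$ and $B_{c_0+1}$ contain $N+1$. The window of $B_{c_0+2}$ lies in $N+\{2,3,4\}$. Hence $\K(m)=N+c_0+3$.

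(iii) Let $m=2N-3$. The windows of $B_0$ and $B_1$ are $\{0,1\}$ and $\{1,2,3\}$, and $D_m$ is constant on neither by Fact \ref{FactD}(b). For $2\le c<N$, the window of $B_c$ lies in $[3,m)$, where $D_m(x)=1+D_3(x-3)$. Now $D_3(4u)=0$, and $D_3(4u+2)$ differs from both $D_3(4u+1)$ and $D_3(4u+3)$. So $D_3$ is never $1$ twice in a row, and $D_m$ vanishes on none of these windows.

(iv) We have $t(2N-5)=i=t(0)$ and $t(2N-4)=i+1=t(1)$. The window of $B_0$ is $\{0,1\}$, so $B_0=B_N$.
\end{proof}

\begin{lemma}\label{LemSquare}
If $A$ is a sufficiently large power of $2$, then $\K(A^2-A+1)>A^2$. If $A$ is also a power of $4$, then $\K(A^2-A+1)\ge A^2+A$.
\end{lemma}

\begin{proof}
Put $m=A(A-1)+1$ and $N=A^2/2$. By parts (c) and (d) of Fact \ref{FactD},
\begin{equation}\label{EqEven}
D_m(x)=1+\nu(\lfloor x/A\rfloor)\qquad\text{for even }x\in[A,A^2+A).
\end{equation}
By part (b), $D_m(x-1)\ne D_m(x)$ whenever $x\equiv1$ or $2\pmod4$.

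Suppose $\K(m)\le2N$. Then $D_m$ vanishes on the $N$-window of some $B_c$ with $c<N$. This window contains an even $x<m$. Write $x=Az+w$ with $0\le w\le A-2$ and $0\le z<A$. By \eqref{EqEven}, $z$ is even. Since $A^2\equiv A-1$ and $A^3\equiv-1\pmod m$,
\[xN\equiv\frac w2(A-1)-\frac z2\pmod m.\]

If $w\ge2$, the right side lies strictly between $0$ and $m-N$. Then $cm<xN$ and $(x+1)N<(c+1)m$, so the window contains $x-1$, $x$, and $x+1$. But $D_m$ is not constant on these three integers.

If $w=0$, a block begins at $xN+z/2$. Its window contains $x$ and $x+1$, where $D_m$ takes different values. So $z>0$, and $B_c$ is the preceding block. Its window contains $x-2$, and $D_m(x-2)=1$ by \eqref{EqEven}. This contradiction proves the first assertion.

Now let $A$ be a power of $4$, and let $0\le c\le A-2$. The $N$-window of $B_{N+c}$ contains an even $x\in[A^2-A,A^2+A)$, and $D_m(x)=1$ by \eqref{EqEven}. Thus $B_{N+c}\ne B_{2N+c}$. The $2N$-window of $B_c$ is $\{0\}$ if $c=0$ and $\{c-1,c\}$ otherwise. It contains an even $x<A$, for which $D_m(x)=1+t(A-1)=1$. Thus $B_c\ne B_{2N+c}$. By Fact \ref{FactDiv}, the first $A^2+A-1$ blocks are distinct.
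\end{proof}

We can now read off the values of $\gamma$.

\begin{theorem}\label{ThmMain}
Formula \eqref{EqMain} holds for all sufficiently large $N=2^i$. In particular,
\[\liminf_{k\to\infty}\frac{\gamma(k)}k=\frac9{10}.\]
\end{theorem}

\begin{proof}
Let $N+23\sqrt N\le k\le2N$. Corollary \ref{CorUpper} and Proposition \ref{PropLow} show that $\K(m)\le k$ for all odd $m<3N/2-1$. The first two lines of \eqref{EqMain} now follow from parts (i) and (ii) of Lemma \ref{LemExact}.

If $k>5N/3+2$, the same lemma gives $3N/2+1<\gamma(k)\le2N-3$. By Proposition \ref{PropHigh}, $\gamma(k)$ is one of $2N-\sqrt{2N}+1$, $2N-5$, and $2N-3$. If $i$ is odd, it is the first of these by Lemma \ref{LemSquare}. If $i$ is even, the first is not an integer and the second is excluded by Lemma \ref{LemExact}(iv). This proves \eqref{EqMain}.

On the range covered by \eqref{EqMain}, the minimum of $\gamma(k)/k$ is $9/10+o(1)$, attained at $k=\lfloor5N/3\rfloor+2$. For $N<k<N+23\sqrt N$, we apply \eqref{EqMain} with $N/2$ in place of $N$ to get $\gamma(k)\ge\gamma(N)>N-\sqrt N$. So $\gamma(k)/k\ge1-o(1)$ for these $k$.
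\end{proof}

\begin{remark}\label{RemSharp}
If $N$ is a large power of $16$, then Theorem \ref{ThmMain} and Lemma \ref{LemSquare} give $\gamma(k)=N-\sqrt N+1$ for $N\le k<N+\sqrt N$. Hence the term $23\sqrt N$ in \eqref{EqMain} has the best possible order of magnitude.
\end{remark}

\section{Asymptotics for $\Gamma(k)-\gamma(k)$ and $\gamma_j(k)$}

By Theorem \ref{ThmCount}, $\Gamma(k)$ is close to $3N$ very soon after $k$ passes $N$. By Remark \ref{RemSharp}, $\gamma(k)$ can stay below $N$ for much longer. This delay determines the upper limit in the next theorem.

\begin{theorem}
We have
\[\liminf_{k\to\infty}\frac{\Gamma(k)-\gamma(k)}k=\frac12\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\Gamma(k)-\gamma(k)}k=2.\]
\end{theorem}

\begin{proof}
Narayanan \cite{Narayanan} proved that the lower limit is at least $1/2$. By \eqref{EqMain} and \eqref{EqGamma}, $\Gamma(2N)-\gamma(2N)\le N+\sqrt{2N}$, so it equals $1/2$.

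For $N<k\le2N$, we have $\Gamma(k)<3N$ and $\gamma(k)\ge\gamma(N)>N-\sqrt N$. So the upper limit is at most $2$. Now let $N$ run through the powers of $16$, and take $k=N+\sqrt N-1$. Remark \ref{RemSharp} gives $\gamma(k)<N$, while Theorem \ref{ThmCount} gives $\Gamma(k)\ge2|\E(k)|-1=(3-o(1))N$.
\end{proof}

Our last theorem is the reason for allowing real offsets: they reduce even block lengths to odd ones.

\begin{theorem}
For every integer $j\ge0$,
\[\liminf_{k\to\infty}\frac{\gamma_j(k)}k=\frac9{10}\qquad\text{and}\qquad\limsup_{k\to\infty}\frac{\gamma_j(k)}k=\frac32.\]
\end{theorem}

\begin{proof}
The upper bounds are those of Gaetz in \eqref{EqGaetz}. For the lower bounds, note that $\gamma_j(k)$ is the least $m$ with $\K_j(m)>k$. Write $m=Pm'$ with $m'$ odd, and put $\tau=j/P$. For $j\le p<j+m$,
\[t(cm+p)=t(cm'+\lfloor p/P\rfloor)+t(p\bmod P).\]
The first term on the right is a letter of the block $B_c$ defined by $m'$ and $\tau$, at a place independent of $c$. Hence $\K_j(m)\le\K_\tau(m')$.

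Corollary \ref{CorUpper} now gives $\K_j(m)\le10m/9+O(1)$ for all $m$. Taking $m=\gamma_j(k)$ yields $\gamma_j(k)\ge9k/10-O(1)$. Similarly, Corollary \ref{CorUpper} and Proposition \ref{PropLow} give $\K_j(m)\le N+23\sqrt N$ for all $m<3N/2-1$. Therefore $\gamma_j(k)\ge3N/2-1$ when $k=\lceil N+23\sqrt N\rceil$.
\end{proof}

\section{Concluding Remarks}

Theorem \ref{ThmMain} does not determine $\gamma(k)$ for $N<k<N+23\sqrt N$. This is where $\gamma$ climbs from about $N$ to $3N/2-1$, and it would be interesting to know which values it takes on the way. We have also not computed the point from which \eqref{EqMain} holds.

Theorem \ref{ThmCount} shows that only $o(N)$ odd integers $m<3N$ satisfy $\K(m)>2N$, and our results show that at most three of them are less than $2N$. Can the others be listed? Such a list would give an exact formula for $|\E(2N)|$.

\begin{thebibliography}{9}

\bibitem{BD} A. Berger and C. Defant, On anti-powers in aperiodic recurrent words, \emph{Adv. in Appl. Math.} {\bf 121} (2020); arXiv:1902.01291.

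\bibitem{Defant} C. Defant, Anti-power prefixes of the Thue-Morse word, \emph{Electron. J. Combin.} {\bf 24}(1) (2017), \#P1.32; arXiv:1607.05825. Statement numbers refer to the journal version.

\bibitem{Fici} G. Fici, A. Restivo, M. Silva, and L. Q. Zamboni, Anti-powers in infinite words, \emph{J. Combin. Theory Ser. A} {\bf 157} (2018), 109--119; arXiv:1606.02868.

\bibitem{Gaetz} M. Gaetz, Anti-power $j$-fixes of the Thue-Morse word, \emph{Discrete Math. Theor. Comput. Sci.} {\bf 23}:1 (2021), \#5; arXiv:1808.01528.

\bibitem{Garg} S. Garg, Antipowers in uniform morphic words and the Fibonacci word, \emph{Discrete Math. Theor. Comput. Sci.} {\bf 23}:3 (2021), \#14; arXiv:1907.10816.

\bibitem{Narayanan} S. Narayanan, Functions on antipower prefix lengths of the Thue-Morse word, \emph{Discrete Math.} {\bf 343} (2020); arXiv:1705.06310.

\bibitem{Thue} A. Thue, \"Uber die gegenseitige Lage gleicher Teile gewisser Zeichenreihen, \emph{Norske Vid. Selsk. Skr. I Mat.-Nat. Kl.} {\bf 1} (1912), 1--67.

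\end{thebibliography}

\end{document}
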